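\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Extremal clusters of regularly varying fields]
{Sharp Conditions for Extremal Clusters of Regularly Varying Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60G70. Secondary 60G15, 60G60, 37A40.}
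\keywords{regular variation, tail field, extremal index, anticlustering,
Brown-Resnick random field}

\begin{abstract}
We replace the anticlustering assumption in the cluster limit theorem of
Wu and Samorodnitsky by a necessary and sufficient condition. The new
condition holds for every regularly varying field if the blocks grow
slowly, and for every max-stable field with the usual blocks. We also find
all index sets on which the tail field detects joint regular variation.
For Brown-Resnick fields on $\Z^k$ with a monotone isotropic variogram we
decide exactly when the extremal index is positive. The threshold is
$4k\log|t|$, with an iterated logarithm correction. For arbitrary
variograms we find the optimal conditions in terms of the volume growth
exponent.
\end{abstract}

\maketitle

\section{Introduction}

A stationary $\R^d$-valued random field $(X(t):t\in\Z^k)$ is jointly
regularly varying with index $\alpha>0$ if all its finite-dimensional
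distributions are multivariate regularly varying with that index. Wu and
Samorodnitsky \cite[Theorem 2.1]{WS} and Basrak and Planini\'c \cite{BP},
extending \cite{BS}, proved that this is equivalent to the existence of a
\emph{tail field} $Y$. This means that
\begin{equation}\label{e:tail}
\mathcal L\bigl(x^{-1}X(t):t\in\Z^k \bigm| \|X(0)\|>x\bigr)\to
\mathcal L\bigl(Y(t):t\in\Z^k\bigr),\qquad x\to\infty,
\end{equation}
in finite-dimensional distributions, with
$\Prob(\|Y(0)\|>y)=y^{-\alpha}$ for $y\ge1$. The \emph{spectral field}
$\Theta=Y/\|Y(0)\|$ is independent of $\|Y(0)\|$.

The main limit theorem of \cite{WS}, Theorem 5.2 there, assumes an
anticlustering condition. It states that the block extremal index equals
\[
\vartheta=\theta_{\rm half}=\Prob\Bigl(\sup_{t\prec0}\|Y(t)\|\le1\Bigr),
\]
where $\prec$ is a translation invariant total order, and that the
extremes in a block converge to those of $Y$ conditioned on the event in
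this formula. The cluster limit theorems of \cite{BP,Pl,PW} use the same
condition or a variant of it. For max-stable fields the block extremal
index was identified without it by Hashorva \cite{Ha}. For prescribed
blocks some assumption is needed, as the example of Bai, Kulik and Wang
\cite{BKW} shows. We bound the error in both conclusions, with no
assumption beyond regular variation, by an explicit quantity $\Delta$. The
conclusions hold if and only if $\Delta$ vanishes, the second one being
meaningful when $\vartheta>0$.

The principal application in \cite{WS} is to the Brown-Resnick field built
from a Gaussian field $W$ with variogram $\gamma$. There anticlustering is
shown to be equivalent to $W(t)-\gamma(t)/2\to-\infty$ a.s. It remains to
say for which variograms this happens, a question raised in continuous
time by Wang and Stoev \cite[Section 7]{WSt}. For $k=1$, Kabluchko,
Schlather and de Haan \cite{KSH} gave the sufficient condition
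$\liminf\gamma(t)/\log|t|>8$. The same problem arises in ergodic theory,
as the question of dissipativity of a nonsingular Gaussian action. Put
\begin{equation}\label{e:delta}
\nu(r)=\#\{t:\gamma(t)\le r\},\qquad
\delta=\limsup_{r\to\infty}r^{-1}\log\nu(r).
\end{equation}
Arano, Isono and Marrakchi \cite[Theorem B]{AIM} proved that the property
holds if $\delta<1/8$ and fails if $\delta>1/2$; see also \cite{DL,MV}.
They left open whether $1/8$ is always the threshold.

We show that the property fails as soon as $\delta>1/4$, and that both
behaviours occur at every $\delta\in[1/8,1/4]$. For monotone isotropic
variograms we give a necessary and sufficient condition. One consequence,
valid for all variograms, is that the constant $8$ of \cite{KSH} can be
replaced by $4$, and by nothing smaller.

Section \ref{s:tail} determines the index sets on which \eqref{e:tail} has
to be checked. Section \ref{s:prop} collects the facts about the tail
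field that are used later. The cluster limit theorem is in Section
\ref{s:cluster}, and Brown-Resnick fields are treated in Section
\ref{s:BR}.

\begin{notation}
We write $|t|$ for the maximum norm on $\Z^k$, $Q_m=\{t:|t|\le m\}$,
$M_X(B)=\max_{t\in B}\|X(t)\|$ and $p(u)=\Prob(\|X(0)\|>u)$. An
\emph{invariant order} is a translation invariant total order on $\Z^k$.
Results in \cite{WS} are numbered as in its arXiv version.
\end{notation}

\section{The Tail Field}\label{s:tail}

Call a set $A\subset\Z^k$ containing $0$ \emph{determining} if a
stationary field is jointly regularly varying whenever \eqref{e:tail}
holds with $A$ in place of $\Z^k$ and with a Pareto $\|Y(0)\|$. By
\cite{WS}, $\Z^k$ is determining and the positive quadrant of $\Z^2$ is
not. The sufficiency part of the next theorem is due to
\cite[Theorem 3.1]{BP}. The new part is the necessity.

\begin{theorem}\label{t:det}
A set $A\ni0$ is determining if and only if $A\supset\{t:t\succeq0\}$ for
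some invariant order.
\end{theorem}

\begin{proof}
Suppose that $A\supset\{t\succeq0\}$ and that \eqref{e:tail} holds on $A$.
Then $p$ is regularly varying with index $-\alpha$. Let $I$ be finite. Let
$g$ be a bounded continuous function on $(\R^d)^I$ with $g(0)=0$, whose
value does not change when a coordinate of norm at most $\vep$ is replaced
by $0$. We have
\[
g(z)=\sum_{i\in I}\bigl[g(z\1_{\{t\succeq i\}})-g(z\1_{\{t\succ i\}})\bigr].
\]
The $i$th term depends only on coordinates in $i+A$ and vanishes unless
$\|z_i\|>\vep$. By stationarity, $\E g(x^{-1}X_I)/p(x)$ converges. Every
test function for vague convergence is a uniform limit of such functions
$g$, all vanishing on one neighbourhood of the origin. Joint regular
variation follows.

Suppose now that $A$ contains no such half space. We claim that $0$ is a
nonempty sum of elements of $A^c$. Otherwise there is a maximal semigroup
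$\Sigma\supset A^c$ not containing $0$. If $t\ne0$ and $\pm t\notin\Sigma$,
maximality gives $at+\sigma=0=-bt+\sigma'$ with integers $a,b\geq1$ and
$\sigma,\sigma'\in\Sigma$. Then $0=b\sigma+a\sigma'\in\Sigma$, which is
impossible. So $\Sigma=\{t\prec0\}$ for an invariant order, contrary to
our assumption.

The partial sums of a shortest such representation of $0$ are distinct
points $s_i$, $i\in\Z/m\Z$, with $m\ge2$ and $s_{i+1}-s_i\notin A$. Let
$Z$ be standard Pareto$(\alpha)$. Given $Z$, let
$(\epsilon_1,\dots,\epsilon_m)$ be uniform among the sign vectors with
product $(-1)^{\lfloor\log_2Z\rfloor}$. Any $m-1$ of the signs are i.i.d.
and independent of $Z$. With i.i.d. copies $(Z^{(u)},\epsilon^{(u)})$,
$u\in\Z^k$, define the stationary field
\[
X(t)=\sum_{i=1}^m Z^{(t-s_i)}\epsilon_i^{(t-s_i)}.
\]
For a finite $I$, the vector $X_I$ is a finite sum of independent vectors
$\xi_u$. Here $\xi_u$ has the entry $Z^{(u)}\epsilon^{(u)}_i$ at
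$u+s_i\in I$ and zeros elsewhere. For each $\eta>0$, the probability that
two of the $Z^{(u)}$ involved exceed $\eta x$ is $O(x^{-2\alpha})$. Hence
\begin{equation}\label{e:jump}
\E g(x^{-1}X_I)=\sum_u\E g(x^{-1}\xi_u)+o(x^{-\alpha})
\end{equation}
for bounded uniformly continuous $g$ vanishing near the origin. Since $Z$
is Pareto, a sandwich argument extends \eqref{e:jump} to products of such
$g$, or of $1$, with indicators of the sets $\{|z_0|>1\}$ and
$\{\min_tz_t>1\}$.

Let $0\in I\subset A$. Only the vectors $\xi_{-s_i}$ contribute on
$\{|z_0|>1\}$. Since $s_{i+1}-s_i\notin I$, each of them involves at most
$m-1$ signs. It is therefore a Pareto variable times an independent
bounded vector, and \eqref{e:tail} holds on $A$.

Let $I=\{s_1,\dots,s_m\}$. Every $\xi_u$ with $u\neq0$ has a zero entry,
so
\[
x^\alpha\Prob\bigl(\min_iX(s_i)>x\bigr)
=2^{1-m}x^\alpha\Prob\bigl(Z>x,\ \lfloor\log_2Z\rfloor\text{ even}\bigr)+o(1).
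\]
The limits along $x=4^n$ and $x=2\cdot4^n$ are positive and differ by the
factor $2^\alpha$. As $p(x)\sim mx^{-\alpha}$, the vector $X_I$ is not
regularly varying.
\end{proof}

\section{Properties of the tail field}\label{s:prop}

From now on $X$ is stationary and jointly regularly varying, and $\prec$
is a fixed invariant order. For $y\ge1$ let $\cE_y=\{t:\|Y(t)\|>y\}$, and
let $F_y$ be the event that $0$ is the first element of $\cE_y$. Put
$N=\#\cE_1$, and note that $\vartheta=\Prob(F_1)$. The facts below are
essentially known \cite{BP,Ha,Pl}. We prove them because we do not assume
that $Y$ vanishes at infinity.

\begin{lemma}\label{l:mt}
Let $G\ge0$ be a measurable shift invariant functional.
\begin{enumerate}
\item[(a)] $\E[G(Y)N;F_y]=\E[G(Y);\,\cE_y\text{ has a first element}]$.
\item[(b)] $N<\infty$ a.s. on $F_y$, and $\vartheta=\E[1/N]$. The events
$\{N<\infty\}$ and $\{Y(t)\to0\}$ coincide a.s. In particular $\vartheta$
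does not depend on the order, and $\vartheta>0$ if and only if
$\Prob(Y(t)\to0)>0$.
\item[(c)] If $G(z)=0$ whenever $\sup_t\|z(t)\|\le1$, then
$\E[G(vY);F_1]=v^\alpha\E[G(Y);F_1]$ for $0<v\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stationarity and \eqref{e:tail} give, for measurable $h\geq0$,
\[
\E[h(Y(\cdot+t));\|Y(t)\|>1]=\E[h(Y);\|Y(-t)\|>1];
\]
see \cite[Lemma 3.3]{BP}. Let $h(z)$ be $G(z)$ times the indicator that
$-t$ is the first point at which $\|z\|$ exceeds $y$. Summing over $t$
gives (a).

With $G=1$ we see that $N<\infty$ a.s. on $F_y$. With $G=1/N$ and $y=1$ we
get $\vartheta=\E[1/N]$. Given $\|Y(0)\|>y$, the field $Y/y$ has the law
of $Y$. So on $F_1$ the level $1/y$ is exceeded only finitely often, for
every $y$, and $Y(t)\to0$ a.s. on $F_1$. Now (a) with
$G=\1(Y(t)\not\to0)$ shows that $Y(t)\to0$ a.s. on $\{N<\infty\}$. The
reverse inclusion is trivial.

For (c), apply (a) to $G(vY)/N$, with $y=1$ and with $y=1/v$. Both right
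hand sides equal $\E[G(vY)/N]$. Hence
$\E[G(vY);F_1]=\E[G(vY);F_{1/v}]$, which is $v^\alpha\E[G(Y);F_1]$ by the
scaling property just used.
\end{proof}

\section{Extremal index and limit theorems for clusters}\label{s:cluster}

Let $B_n=\{t:0\le t_i<r_{n,i},\ i=1,\dots,k\}$ be boxes all of whose sides
tend to infinity, and let $u_n\to\infty$. For $v>0$ define
\[
\theta_n(v)=\frac{\Prob(M_X(B_n)>vu_n)}{\#B_n\,p(vu_n)},\qquad
C_n=\sum_{t\in B_n}\delta_{X(t)/u_n},\qquad C=\sum_{t\in\Z^k}\delta_{Y(t)},
\]
where points at the origin of $\R^d$ are discarded. Statements about the
arrays of \cite{WS} follow by passing to sequences. The parameter $\tau$
there corresponds to $v=\tau^{-1/\alpha}$, and asymptotically equivalent
levels change $\theta_n(v)$ by $o(1)$ only.

The anticlustering condition \cite[Condition 5.1]{WS} asks that, for all
$v>0$,
\begin{equation}\label{e:AC}
\lim_{m\to\infty}\limsup_{n\to\infty}
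\Prob\bigl(M_X((B_n-B_n)\setminus Q_m)>vu_n\bigm|\|X(0)\|>vu_n\bigr)=0 .
\end{equation}
Let $T_n$ be uniform on $B_n$ and independent of $X$. In place of
\eqref{e:AC} we consider
\[
\Delta(v)=\lim_{m\to\infty}\limsup_{n\to\infty}
\Prob\Bigl(\max_{t\prec0,\,t\in Q_m}\|X(t)\|\le vu_n<
\max_{t\prec0,\,t\in B_n-T_n}\|X(t)\|\Bigm|\|X(0)\|>vu_n\Bigr).
\]
Conditions of this one-sided type go back to \cite{OB,CHM}, where they are
used to compute the extremal index of a sequence. Here they control the
entire cluster.

\begin{theorem}\label{t:main}
Let $X$ be any stationary jointly regularly varying random field.
\begin{enumerate}
\item[(i)] For every $v>0$, $\limsup_n\theta_n(v)\le\vartheta$ and
$\liminf_n\theta_n(v)=\vartheta-\Delta(v)$.
\item[(ii)] If $0<v\le1$ and $f\ge0$ is bounded, continuous and vanishes
on $\{\|x\|\le v\}$, then
\[
\limsup_{n\to\infty}\left|
\frac{\E[e^{-C_n(f)};M_X(B_n)>u_n]}{\#B_n\,p(u_n)}-\E[e^{-C(f)};F_1]
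\right|\le2v^{-\alpha}\Delta(v).
\]
\item[(iii)] We have $\theta_n(v)\to\vartheta$ for all $v>0$ if and only
if $\Delta\equiv0$. In that case, if $\vartheta>0$, the law of $C_n$ given
$M_X(B_n)>u_n$ converges weakly to the law of $C$ given $F_1$.
\item[(iv)] There is a function $\rho(u)\uparrow\infty$, depending on the
law of $X$, such that $\Delta\equiv0$ whenever all sides of $B_n$ are at
most $\rho(u_n)$.
\end{enumerate}
\end{theorem}

By (iv), $\theta_{\rm half}$ is always a block extremal index in the sense
of \cite[Definition 4.3]{WS}. By (i), it is the largest one. The first
inequality in (i) parallels the known bound for the classical extremal
index of a sequence \cite[Lemma 7.5.4]{KS}.

\begin{proof}
Fix $v$ and call $t$ an \emph{exceedance} if $\|X(t)\|>vu_n$. Let
\[
F^{(m)}=\{\|Y(t)\|\le1\text{ for all }t\prec0,\ t\in Q_m\},
\]
so that $F^{(m)}\downarrow F_1$. The variables
$\|Y(t)\|=\|Y(0)\|\,\|\Theta(t)\|$ have no positive atoms, so
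\eqref{e:tail} applies to all the local events below.

(i) Decomposing according to the first exceedance in $B_n$ gives
\begin{equation}\label{e:first}
\theta_n(v)=\Prob\Bigl(\max_{t\prec0,\,t\in B_n-T_n}\|X(t)\|\le vu_n
\Bigm|\|X(0)\|>vu_n\Bigr).
\end{equation}
Since $\Prob(Q_m\subset B_n-T_n)\to1$, the probability in the definition
of $\Delta(v)$ equals $\Prob(F^{(m)})-\theta_n(v)+o(1)$. Both claims
follow.

(ii) Fix integers $m\le\ell$. Call an exceedance $t\in B_n$ a
\emph{leader} if there is no exceedance $s\in B_n$ with $s\prec t$ and
$|s-t|\le m$. Let $L$ be the number of leaders. Let $L'$ be the number of
leaders $t$ for which some exceedance $s\in B_n$ has
$\ell<|s-t|\le\ell+m$. Put
\[
Z=2\bigl(L-\1(L\ge1)\bigr)+L'.
\]
Every exceedance in $B_n$ is joined to a leader by a decreasing chain of
exceedances in $B_n$ with steps of size at most $m$. Therefore
$\{L\ge1\}=\{M_X(B_n)>vu_n\}$, and the following alternative holds.
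\begin{itemize}
\item If $Z=0$, then either $B_n$ contains no exceedance, or there is one
leader and all exceedances in $B_n$ are within distance $\ell$ of it.
\item If $Z>0$, then $1\le L\le Z$.
\end{itemize}

Write $\E_n=\E/(\#B_n\,p(vu_n))$. Only $o(\#B_n)$ points lie within
distance $\ell+m$ of the boundary of $B_n$. Hence, by \eqref{e:tail},
\[
\E_nL\to\Prob(F^{(m)}),\qquad
\E_nL'\to\Prob\bigl(F^{(m)},\ \cE_1\cap(Q_{\ell+m}\setminus Q_\ell)\ne\emptyset\bigr).
\]
As $\ell\to\infty$, the upper limit of the last probability is at most
$\Prob(F^{(m)},N=\infty)$. This decreases to $0$ as $m\to\infty$, by Lemma
\ref{l:mt}(b). Together with (i), we obtain, for every $v>0$,
\begin{equation}\label{e:Z}
\limsup_{m\to\infty}\limsup_{\ell\to\infty}\limsup_{n\to\infty}\E_nZ\le2\Delta(v).
\end{equation}

Now let $v\le1$ and
$G(z)=\exp\{-\sum_tf(z(t))\}\1(\sup_t\|z(t)\|>1)$. Put
$G_D=G(u_n^{-1}X\1_D)$ for $D\subset\Z^k$. This variable lies in $[0,1]$,
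depends only on the values at the exceedances in $D$, and is zero if there
are none. By the alternative above,
\[
\Bigl|G_{B_n}-\sum_{t\text{ leader}}G_{B_n\cap(t+Q_\ell)}\Bigr|\le Z .
\]
The $\E_n$-expectation of the sum converges to
$\E[G(vY\1_{Q_\ell});F^{(m)}]$. Letting $\ell\to\infty$ and then
$m\to\infty$, we get
\[
\limsup_n\bigl|\E_nG_{B_n}-\E[G(vY);F_1]\bigr|\le2\Delta(v).
\]
Multiply by $p(vu_n)/p(u_n)\to v^{-\alpha}$ and apply Lemma \ref{l:mt}(c).

(iii) The equivalence follows from (i). Dividing the limit in (ii) by
$\theta_n(1)\to\vartheta$ gives convergence of the Laplace functionals. On
$F_1$ the measure $C$ is a.s. Radon, by Lemma \ref{l:mt}(b).

(iv) Choose $w_\ell\uparrow\infty$ such that, for all $u\ge w_\ell$,
\[
\Prob\Bigl(\max_{t\prec0,\,t\in Q_\ell}\|X(t)\|\le u\Bigm|\|X(0)\|>u\Bigr)
\ge\vartheta-1/\ell .
\]
For large $u$ let $\rho(u)=\max\{\ell:\ell w_\ell\le u\}$. With
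$\ell=\rho(u_n)$ we have $B_n-T_n\subset Q_\ell$, and $vu_n\ge w_\ell$
once $\ell\ge1/v$. Then \eqref{e:first} gives
$\theta_n(v)\ge\vartheta-1/\ell$.
\end{proof}

The next result shows what \eqref{e:AC} adds to the condition
$\Delta\equiv0$.

\begin{proposition}\label{p:AC}
Condition \eqref{e:AC} implies that $\Delta\equiv0$ and that $Y(t)\to0$
a.s. Conversely, these two properties imply \eqref{e:AC} for the boxes
$B_n'$ with sides $\lfloor r_{n,i}/2\rfloor$.
\end{proposition}

\begin{proof}
The event defining $\Delta(v)$ is contained in the event in \eqref{e:AC}.
Also, \eqref{e:AC} and \eqref{e:tail} give $N<\infty$ a.s., so Lemma
\ref{l:mt}(b) applies.

For the converse we keep the notation of the preceding proof. Let $N(D)$
be the number of exceedances in $D$. Let $K$ be the number of exceedances
in $B_n$ at distance more than $2\ell$ from some other exceedance in
$B_n$. The alternative for $Z$ gives, for every $j$,
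\[
K\le N(B_n)-\sum_{t\text{ leader}}N\bigl(B_n\cap(t+Q_j)\bigr)+\#Q_j\,Z .
\]
Apply $\E_n$ and let $n,\ell,m,j\to\infty$ in this order. By \eqref{e:Z}
and Lemma \ref{l:mt}(a),
\[
\lim_\ell\limsup_n\E_nK\le1-\E[N;F_1]=0.
\]
Now $\E_nK$ is the conditional probability of an exceedance in
$(B_n-T_n)\setminus Q_{2\ell}$, given one at $0$. The part of $B'_n-B'_n$
in any closed orthant lies in $B_n-T_n$ with probability at least
$2^{-k}$. So the probability in \eqref{e:AC}, for $B_n'$ and $m=2\ell$, is
at most $4^k\E_nK$.
\end{proof}

For a max-stable field with standard Fr\'echet marginals we can write
$\Prob(M_X(B)\le u)=e^{-\chi(B)/u}$, where $\chi(B)\le\#B$. The limit
\eqref{e:chi} below and the criterion for \eqref{e:AC} are known
\cite{Ha}. The convergence of the clusters is obtained here without
\eqref{e:AC}.

\begin{corollary}\label{c:ms}
For a stationary max-stable field with standard Fr\'echet marginals,
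\begin{equation}\label{e:chi}
\chi(B_n)/\#B_n\to\vartheta .
\end{equation}
If $\#B_n/u_n\to0$, then $\Delta\equiv0$, so the clusters converge
whenever $\vartheta>0$. For such boxes, \eqref{e:AC} holds if and only if
$Y(t)\to0$ a.s.
\end{corollary}

\begin{proof}
If $\#B_n/u_n\to0$, then $\theta_n(v)=\chi(B_n)/\#B_n+o(1)$. Taking levels
so high that Theorem \ref{t:main}(iv) applies proves \eqref{e:chi}. Hence
$\Delta\equiv0$ for all levels with $\#B_n/u_n\to0$. For the last claim,
apply Proposition \ref{p:AC} also to the boxes with doubled sides.
\end{proof}

\begin{example}
Let $X(t)=\max(Z(t),Z)/2$, where $Z$ and the $Z(t)$ are i.i.d. standard
Fr\'echet. With probability $1/2$ the tail field is constant, so
\eqref{e:AC} fails for all boxes. Corollary \ref{c:ms} applies, with
$\vartheta=1/2$.
\end{example}

\section{Brown-Resnick Random Fields}\label{s:BR}

Let $(W(t):t\in\Z^k)$ be a centered Gaussian field with stationary
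increments, $W(0)=0$ and $\gamma(t)=\E W(t)^2$. Put
$V(t)=e^{W(t)-\gamma(t)/2}$. The Brown-Resnick field with variogram
$\gamma$ is the stationary max-stable field $X(t)=\max_iU_iV_i(t)$. Here
$(U_i)$ is a Poisson process with intensity $u^{-2}du$ on $(0,\infty)$,
and the $V_i$ are independent copies of $V$ \cite{KSH}. We have
$\chi(B)=\E\max_{t\in B}V(t)$, and the spectral field has the law of $V$
(\cite[Proposition 6.1]{WS}, \cite[Section 5.1]{Ha}). We consider boxes
with $\#B_n/u_n\to0$.

By Corollary \ref{c:ms}, the only remaining issue is whether
$\vartheta>0$. We begin with a zero-one law. Dichotomies of this kind are
familiar for nonsingular Gaussian actions \cite{AIM,DL}.

\begin{proposition}\label{p:01}
The following are equivalent: $\vartheta>0$; $V(t)\to0$ a.s.;
$\sum_tV(t)<\infty$ a.s.; condition \eqref{e:AC}.
\end{proposition}

\begin{proof}
By \cite[Lemma 3.3]{WS}, a spectral field tends to zero a.s. if and only
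if $\sum_t\|\Theta(t)\|^\alpha<\infty$ a.s. In view of Lemma \ref{l:mt}(b)
and Corollary \ref{c:ms}, it remains to show that
$\Prob(V(t)\to0)\in\{0,1\}$.

On the Gaussian Hilbert space $\cH$ spanned by $W$, the formula
$U_sW(t)=W(t+s)-W(s)$ defines an orthogonal representation of $\Z^k$. Let
$\cH_0$ be its space of invariant vectors. Projecting onto $\cH_0$ and
$\cH_0^\perp$ gives $W(t)=\langle\zeta,t\rangle+W_1(t)$. Here
$\zeta\sim N(0,\Gamma)$ is independent of $W_1$, and $W_1$ has stationary
increments. For $a\in\R^k$ put
\[
q(a)=\Prob\bigl(W_1(t)+\langle a,t\rangle-\gamma(t)/2\to-\infty\bigr).
\]
The vectors $\eta-U_s^*\eta$, $\eta\in\cH_0^\perp$, $s\in\Z^k$, span a
dense subspace of $\cH_0^\perp$, and
\[
\E[(\eta-U_s^*\eta)W_1(t)]=\E[\eta(W_1(s)-U_tW_1(s))]
\]
is bounded in $t$. By the Gram-Schmidt procedure,
$W_1=\sum_i\eta_i\phi_i$ with i.i.d. standard normal $\eta_i$ and bounded
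functions $\phi_i$. Kolmogorov's zero-one law gives $q(a)\in\{0,1\}$.

The set $\{q=1\}$ is convex. Let $q(a)=1$, and replace $t$ by $t+s$ in the
definition of $q(a)$. We have
\[
\gamma(t+s)/2=\gamma(t)/2+\gamma(s)/2+\langle\Gamma s,t\rangle-\E[W_1(t)W_1(-s)],
\]
and the last term is a Cameron-Martin shift for $W_1$. So
$q(a-\Gamma s)=1$. Thus $\{q=1\}$ is invariant under $\Gamma\Z^k$ and, by
convexity, under $\Gamma\R^k$. Since $\zeta\in\Gamma\R^k$ a.s.,
$\Prob(V(t)\to0)=\E q(\zeta)=q(0)$.
\end{proof}

In particular $\vartheta=0$ unless $\gamma(t)\to\infty$. When
$\gamma(t)\to\infty$, define
\[
R^-(r)=\min\{|t|:\gamma(t)>r\},\qquad R^+(r)=1\vee\max\{|t|:\gamma(t)\le r\}.
\]
Let $\beta$ be a Brownian motion with $\E\beta(r)^2=r/2$. We call a
function $\lambda$ \emph{subcritical} if
\[
\lambda(r)+\beta(r)-r/4\to-\infty\quad\text{a.s. as }r\to\infty .
\]

\begin{theorem}\label{t:rad}
Suppose that $\gamma(t)\to\infty$.
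\begin{enumerate}
\item[(i)] If $k\log R^+$ is subcritical, then $\vartheta>0$.
\item[(ii)] If $\vartheta>0$, then $k\log R^-$ is subcritical.
\item[(iii)] Suppose that $\log R^+(r)\le\log R^-(r)+O(r^a)$ for some
$a<1/2$, as is the case when $\gamma$ is a nondecreasing function of a
norm. Then $\vartheta>0$ if and only if $\log\nu$ is subcritical. If,
moreover,
\[
\log\nu(r)=r/4-\phi(r)\sqrt{r/2}+O(r^a)
\]
with $\phi$ positive and nondecreasing, then $\vartheta>0$ if and only if
\[
\int_1^\infty\phi(r)e^{-\phi(r)^2/2}\,\frac{dr}{r}<\infty .
\]
\end{enumerate}
\end{theorem}

The proof compares $W$ with a field indexed by a tree. For a centered
Gaussian vector $W$ on a finite set, write
$\chi(W)=\E\max_te^{W(t)-\E W(t)^2/2}$. The first lemma is a known form of
Kahane's inequality \cite{Ka}; compare \cite[Section 5.1]{Ha}.

\begin{lemma}\label{l:comp}
Let $g(s,t)=\E(W(s)-W(t))^2$ and $g'(s,t)=\E(W'(s)-W'(t))^2$. If
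$g\le g'$, then $\chi(W)\le\chi(W')$.
\end{lemma}

\begin{proof}
Take $W,W'$ independent, and let $V_u$ be the exponential of
$\sqrt{1-u}\,W+\sqrt u\,W'$, normalized to have unit means. Let
$\varphi(x)=\|x\|_q$, $1<q<\infty$, on the positive orthant. Then
$\sum_tx_t\partial_{st}\varphi=0$, and $\partial_{st}\varphi\le0$ for
$s\ne t$. Gaussian integration by parts gives
\[
\frac d{du}\E\varphi(V_u)=-\frac14\sum_{s\ne t}(g'-g)(s,t)\,
\E\bigl[V_u(s)V_u(t)\partial_{st}\varphi(V_u)\bigr]\ge0 .
\]
Now let $q\to\infty$.
\end{proof}

The next lemma uses the size-biasing method of \cite{LPP}. Its upper bound
is a multiscale version of the channel coding converse of \cite{VH}.

\begin{lemma}\label{l:tree}
Let $0=r_0\le r_1\le\cdots$ and $b=2^k$. Let $W_n$ be a centered Gaussian
vector on the leaves of the $b$-ary tree of height $n$, such that
$\E(W_n(s)-W_n(t))^2=r_j$ when the closest common ancestor of $s$ and $t$
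has height $j$. Put $x_j=j\log b+\beta(r_j)-r_j/4$. Then, for every $K$,
\[
\E\Bigl[\Bigl(\sum_{j=0}^ne^{x_j}\Bigr)^{-1}\Bigr]\le b^{-n}\chi(W_n)
\le2e^{-K}+\Prob\bigl(x_j\le K+2\log j,\ 1\le j\le n\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:comp} we may use any vector with these increment
variances. Attach to each vertex of height $j-1$, $1\le j\le n$, an
independent $N(0,(r_j-r_{j-1})/2)$ variable. Let $W_j(t)$ be the sum of
the variables on the ancestors of the leaf $t$ at heights $0,\dots,j-1$,
and put $V_j(t)=e^{W_j(t)-r_j/4}$. Under $d\Prob_t=V_n(t)\,d\Prob$, the
sequence $(b^j/V_j(t))_{j\le n}$ has the law of $(e^{x_j})_{j\le n}$. The
variables off the ancestral line of $t$ keep their law and remain
independent of that line.

At most $b^j$ leaves $s$ have their closest common ancestor with $t$ at
height $j$. For each of them, $V_n(s)/V_n(t)$ has conditional mean
$1/V_j(t)$ given the line of $t$. Since
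$\max_tV_n(t)\ge\sum_tV_n(t)^2/\sum_sV_n(s)$, we have
\[
\chi(W_n)\ge\sum_t\E_t\Bigl[\Bigl(\sum_sV_n(s)/V_n(t)\Bigr)^{-1}\Bigr].
\]
The conditional Jensen inequality gives the lower bound.

Call $t$ good if $V_j(t)\ge b^je^{-K}j^{-2}$ for $1\le j\le n$. The
expected sum of $V_n(t)$ over the good leaves is $b^n$ times the
probability in the statement. If the inequality fails at $j$, then
$V_n(t)\le b^je^{-K}j^{-2}\,V_n(t)/V_j(t)$. The last ratio has mean one
and depends on $t$ only through its ancestor of height $j$. There are
$b^{n-j}$ such ancestors. So the expected maximum over the leaves that are
not good is at most $b^ne^{-K}\sum_jj^{-2}\le2b^ne^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rad}]
We first make a general observation. Let $0<a<1/2$, and suppose that
\begin{equation}\label{e:rob}
\limsup_{r\to\infty}\bigl(\lambda(r)+\beta(r)-r/4-r^a\bigr)<\infty
\end{equation}
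with positive probability. This is a tail event for the increments of
$\beta$, so it has probability one. For $0<c<1/2$ the function $(1+r)^c-1$
has a square integrable derivative, so by the Cameron-Martin theorem we
may add it to $\beta$. Taking $c$ close to $1/2$, we see that
$\lambda(r)+r^{a'}$ is subcritical for every $a'<1/2$. In particular,
subcriticality is not affected by perturbations of order $r^a$.

(i) Let $d_j=\lfloor2^j/(j+2)^2\rfloor$, $\ell_0=1$ and
$\ell_j=2\ell_{j-1}+d_j$, so that $\ell_j\le2^{j+1}$. Put $I_0=\{0\}$ and
\[
I_j=I_{j-1}+\{0,\ell_{j-1}+d_j\}^k\subset[0,\ell_j)^k .
\]
This construction identifies $I_n$ with the leaves of the $2^k$-ary tree
of height $n$. Two leaves whose closest common ancestor has height
$j\geq1$ are more than $d_j$ apart. Let $r_j=\min\{\gamma(t):|t|>d_j\}$
for $j\ge1$. By \eqref{e:chi} and Lemmas \ref{l:comp} and \ref{l:tree},
\[
\vartheta\ge\limsup_n\ell_n^{-k}\chi(I_n)
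\ge2^{-k}\,\E\Bigl[\Bigl(\sum_{j\ge0}e^{x_j}\Bigr)^{-1}\Bigr].
\]
We have $r_j\to\infty$ and $R^+(r_j)\ge2^j/(j+2)^2$. Subcriticality forces
$k\log R^+(r)\le r/4$ for large $r$, so $j=O(r_j)$. Hence, for large $j$,
\[
x_j+2\log j\le k\log R^+(r_j)+r_j^{1/4}+\beta(r_j)-r_j/4 .
\]
The right hand side tends to $-\infty$ a.s. Thus $\sum_je^{x_j}<\infty$
a.s., and $\vartheta>0$.

(ii) Identify $[0,2^n)^k\cap\Z^k$ with the leaves of the tree of dyadic
cubes, and let $r_j=\max\{\gamma(t):|t|<2^j\}$. By \eqref{e:chi} and the
two lemmas, $\vartheta\le2e^{-K}+\Prob(\Omega_K)$, where
\[
\Omega_K=\{x_j\le K+2\log j\text{ for all }j\ge1\}.
\]
Since $\vartheta>0$, we have $\Prob(\Omega_K)>0$ for some $K$. This forces
$r_j\ge j$ for large $j$. Indeed, along a subsequence with $r_j<j$ we
would have $\Prob(x_j\le K+2\log j)\to0$, because $\log2>1/4$.

Each of the variables
\[
E_j=\sup_{r\ge r_{j-1}}\bigl(\beta(r)-\beta(r_{j-1})-(r-r_{j-1})/4\bigr)
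\]
is standard exponential, so a.s. $E_j\le2\log j$ for large $j$. If
$r_{j-1}\le r<r_j$, then $R^-(r)<2^j$. Therefore, a.s. on $\Omega_K$ and
for large $r$,
\[
k\log R^-(r)+\beta(r)-r/4\le x_{j-1}+k\log2+E_j\le K+k\log2+4\log(r+1).
\]
So \eqref{e:rob} holds for $k\log R^-$ with positive probability, and this
function is subcritical.

(iii) Since $(2R^--1)^k\le\nu\le(2R^++1)^k$, the functions $k\log R^\pm$
and $\log\nu$ differ by $O(r^a)$. This proves the first claim. The second
follows from Kolmogorov's test \cite{IM}: the probability that
$\beta(r)\le\phi(r)\sqrt{r/2}$ for all large $r$ is one or zero according
as the integral converges or diverges.
\end{proof}

No regularity of the variogram is assumed in the following consequence.

\begin{corollary}\label{c:log}
Let
$\gamma_c(t)=4k\log|t|+c\sqrt{\log|t|\,\log\log\log|t|}$. If
$\gamma(t)\ge\gamma_c(t)$ for all large $|t|$ and some $c>8\sqrt k$, then
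$\vartheta>0$. If $\gamma(t)\le\gamma_c(t)$ for all large $|t|$ and some
$c<8\sqrt k$, then $\vartheta=0$. In particular
$\liminf_{|t|\to\infty}\gamma(t)/\log|t|>4k$ implies \eqref{e:AC}.
\end{corollary}

\begin{proof}
We may assume that $c>0$ and $\gamma(t)\to\infty$. The function
\[
r/4-\bigl(c/(8\sqrt k)+o(1)\bigr)\sqrt{r\log\log r}
\]
bounds $k\log R^+(r)$ from above in the first case, and $k\log R^-(r)$
from below in the second. Since
$\limsup\beta(r)/\sqrt{r\log\log r}=1$ a.s., Theorem \ref{t:rad} applies.
\end{proof}

\begin{example}\label{x:log}
For a bounded sequence $c_j\ge0$, the function
\[
\gamma(t)=\sum_{j\ge1}c_j\bigl(1-\exp(-e^{-2j}\|t\|_2^2)\bigr)
=\sum_{j\le\log|t|}c_j+O(1)
\]
is a variogram and is nondecreasing in $\|t\|_2$. So there are variograms
equal to $\gamma_c+O(1)$ at infinity, and variograms equal to
$c\log|t|+O(1)$ for any $c>0$. The former have $\delta=1/4$. The latter
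have $\delta=k/c$, and for them $\vartheta>0$ exactly when $c>4k$. This
value corresponds to the critical point of Gaussian multiplicative chaos
\cite{Ka}.
\end{example}

We turn to arbitrary variograms. The exponent $\delta$ of \eqref{e:delta}
is the infimum of the $c>0$ for which $\sum_te^{-c\gamma(t)}<\infty$.

\begin{theorem}\label{t:vol}
For every variogram on $\Z^k$,
\begin{equation}\label{e:ent}
\log\sum_te^{-\gamma(t)/4}\le\E\log\sum_tV(t).
\end{equation}
If $\delta>1/4$, then $\vartheta=0$. If $\delta<1/8$, then $\vartheta>0$.
For every $k$ and every value of $\delta$ in $[1/8,1/4]$, there are
variograms with $\vartheta>0$ and variograms with $\vartheta=0$.
\end{theorem}

The statement for $\delta<1/8$ is the known one. In the notation of
\cite{AIM}, the theorem improves $t_{\rm diss}\ge\sqrt{2\delta}$ to
$t_{\rm diss}\ge2\sqrt\delta$ for actions of $\Z^k$, and Example
\ref{x:log} attains equality.

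The key is an inequality for the Gaussian channel. Its proof runs an
entropic optimal transport problem along Eldan's stochastic localization
\cite{El}, in the filtering form of \cite{EM}. It was suggested by the
inequality of A.~Samorodnitsky \cite{Sa} that bounds the weight enumerator
of a linear code by a conditional entropy on the erasure channel. Below,
$H$ denotes Shannon entropy.

\begin{lemma}\label{l:chan}
Let $\xi$ have a strictly positive law $\mu$ on a finite set $I$, let
$h:I\to\R^D$, and let $Z$ be a standard normal vector independent of
$\xi$. For every coupling $\pi'$ of $\mu$ with itself,
\[
H\bigl(\xi\mid h(\xi)+Z\bigr)\ge
H(\pi')-H(\mu)-\frac14\sum_{s,t}\pi'(s,t)\|h(s)-h(t)\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $g(s,t)=\|h(s)-h(t)\|_2^2$. For $\kappa\ge0$ define
\[
J(\kappa,\mu)=\min_{b\in\R^I}\Bigl\{\sum_{s,t}e^{b(s)+b(t)-\kappa g(s,t)}
-2\sum_s\mu(s)b(s)\Bigr\}-1 .
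\]
Because of the diagonal terms, the function in braces is coercive and has
a positive definite Hessian. So the minimizer $b$, and hence $J$, is
smooth in $(\kappa,\mu)$. The first order condition says that
$\pi(s,t)=e^{b(s)+b(t)-\kappa g(s,t)}$ has both marginals equal to $\mu$.
Hence $J=-2\sum\mu b$. For every coupling $\pi'$ we have
$H(\pi')\le-\sum\pi'\log\pi$, with equality for $\pi'=\pi$. Therefore
\[
\Psi(\kappa,\mu):=J(\kappa,\mu)-H(\mu)
=\max_{\pi'}\Bigl\{H(\pi')-H(\mu)-\kappa\sum\pi'g\Bigr\}.
\]
In particular $0\le\Psi(\kappa,\mu)\le H(\mu)=\Psi(0,\mu)$.

The Markov operator $P(s,t)=\pi(s,t)/\mu(s)$ is self-adjoint on
$L^2(\mu)$. The Gaussian kernel $e^{-\kappa g}$ is positive semidefinite,
and so is $\pi$. Thus the spectrum of $P$ lies in $[0,1]$. Let
$\bar h_1,\dots,\bar h_D$ be the coordinates of $h-\sum_s\mu(s)h(s)$. Then
\begin{equation}\label{e:d1}
\partial_\kappa\Psi=-\sum\pi g=-2\sum_i\langle\bar h_i,(1-P)\bar h_i\rangle_\mu .
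\end{equation}
Next, perturb $\mu$ to $\mu(1+\vep\psi)$, where $\sum\mu\psi=0$. We have
$dJ/d\vep=-2\sum\mu\psi b$. Differentiating the marginal condition at
$\vep=0$ gives $(1+P)\dot b=\psi$. The second derivative of the entropy is
$-\langle\psi,\psi\rangle_\mu$. Hence, at $\vep=0$,
\begin{equation}\label{e:d2}
\frac{d^2\Psi}{d\vep^2}
=-2\langle\psi,(1+P)^{-1}\psi\rangle_\mu+\langle\psi,\psi\rangle_\mu
=-\Bigl\langle\psi,\frac{1-P}{1+P}\psi\Bigr\rangle_\mu .
\end{equation}

Let $(Z_u)$ be a standard Brownian motion in $\R^D$ independent of $\xi$.
Let $\mu_u$ be the conditional law of $\xi$ given
$(wh(\xi)+Z_w)_{w\le u}$. It is strictly positive and depends only on
$uh(\xi)+Z_u$. It satisfies the filtering equation
\[
d\mu_u(s)=\mu_u(s)\sum_i\bar h_i(s)\,d\tilde Z^i_u ,
\]
where $\tilde Z$ is the innovation Brownian motion and $\bar h$ is
centered with respect to $\mu_u$. By It\^o's formula, \eqref{e:d1} and
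\eqref{e:d2}, the drift of $\Psi((1-u)/4,\mu_u)$ is
\[
\frac12\sum_i\Bigl\langle\bar h_i,\Bigl(1-P-\frac{1-P}{1+P}\Bigr)\bar h_i\Bigr\rangle_{\mu_u}
=\frac12\sum_i\Bigl\langle\bar h_i,\frac{P(1-P)}{1+P}\bar h_i\Bigr\rangle_{\mu_u}\ge0 .
\]
This process is bounded, so it is a submartingale on $[0,1]$. Thus
$\E H(\mu_1)\ge\Psi(1/4,\mu)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
Let $\mu$ be uniform on a cube $B$, and choose $h$ with
$\|h(s)-h(t)\|_2^2=\gamma(s-t)$ on $B$. The posterior law $\mu_1$ of $\xi$
given $h(\xi)+Z$ satisfies
\[
\mu_1(t)/\mu_1(\xi)=\exp\{\langle Z,h(t)-h(\xi)\rangle-\gamma(t-\xi)/2\}.
\]
Given $\xi=s$, this vector has the law of $(V(t-s):t\in B)$. Therefore
\[
H(\xi\mid h(\xi)+Z)=-\E\log\mu_1(\xi)\le\E\log\sum_{t\in\Z^k}V(t).
\]
Let $w$ be the probability on $Q_m$ proportional to $e^{-\gamma/4}$.
Define a symmetric coupling by $\pi'(s,t)=w(t-s)/\#B$ for $s\ne t$ in $B$,
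with the remaining mass on the diagonal. As $B$ grows, the lower bound in
Lemma \ref{l:chan} converges to
\[
H(w)-\frac14\sum_tw(t)\gamma(t)=\log\sum_{t\in Q_m}e^{-\gamma(t)/4}.
\]
Letting $m\to\infty$ proves \eqref{e:ent}.

Suppose that $\vartheta>0$, and fix $c>1$. By Proposition \ref{p:01} there
is $K$ with $\Prob(\sum_tV(t)\le K)\ge1/2$. On $Q_m$ write
$W(t)=\langle Z,h(t)\rangle$ with $\|h(t)\|_2^2=\gamma(t)$. The set
\[
A=\Bigl\{z:\sum_{t\in Q_m}e^{\langle z,h(t)\rangle-\gamma(t)/2}\le K\Bigr\}
\]
has Gaussian measure at least $1/2$. By the Gaussian isoperimetric
inequality, $\E\,{\rm dist}(Z,A)^2\le1/2$. For $z\in A$,
\begin{align*}
cW(t)-\frac{c^2\gamma(t)}2
&\le c\Bigl(\langle z,h(t)\rangle-\frac{\gamma(t)}2\Bigr)
+c\|Z-z\|_2\sqrt{\gamma(t)}-\frac{c(c-1)\gamma(t)}2\\
&\le c\Bigl(\langle z,h(t)\rangle-\frac{\gamma(t)}2\Bigr)
+\frac{c\|Z-z\|_2^2}{2(c-1)} .
\end{align*}
Consequently, uniformly in $m$,
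\[
\E\log\sum_{t\in Q_m}e^{cW(t)-c^2\gamma(t)/2}\le c\log K+\frac c{4(c-1)} .
\]
Now \eqref{e:ent}, applied to the variogram $c^2\gamma$, gives
$\sum_te^{-c^2\gamma(t)/4}<\infty$. As $c>1$ is arbitrary,
$\delta\le1/4$.

If $\delta<1/8$, then $\E\sum_tV(t)^{1/2}=\sum_te^{-\gamma(t)/8}<\infty$,
so $\vartheta>0$. Example \ref{x:log} and Corollary \ref{c:log} provide
variograms with $\vartheta>0$ for every $\delta\in(0,1/4]$. Example
\ref{x:lac} below provides variograms with $\vartheta=0$ for every finite
$\delta\ge1/8$.
\end{proof}

\begin{example}\label{x:lac}
First let $k=1$. Fix $0<a\le8$, and put $a_j=a\log(j+1)$, $m_j=3^j$,
$q_1=1$ and $q_{j+1}=m_jq_j$. With i.i.d. standard normal $\xi_j,\xi_j'$,
define
\[
W(t)=\sum_{j\ge1}\frac{\sqrt{a_j}\,m_j}{2\pi}
\Bigl[\xi_j\sin\frac{2\pi t}{q_{j+1}}+\xi_j'\Bigl(1-\cos\frac{2\pi t}{q_{j+1}}\Bigr)\Bigr].
\]
This process has stationary increments, and
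\[
\gamma(t)=\sum_ja_js_j(t/q_j),\qquad
s_j(x)=(m_j/\pi)^2\sin^2(\pi x/m_j)\le x^2 .
\]
At $t=q_i$ the terms with $j<i$ vanish. So
$\gamma(q_i)=a_i+O(a_i9^{-i})$, and $W(q_i)-\sqrt{a_i}\,\xi_i$ has
variance $O(a_i9^{-i})$. Thus, a.s.,
\[
\log V(q_i)=\sqrt{a_i}\,\xi_i-a_i/2+o(1).
\]
Since $a\le8$, we have $\sum_i\Prob(\xi_i>\sqrt{a_i}/2)=\infty$. By the
Borel-Cantelli lemma $V(q_i)\not\to0$ a.s., so $\vartheta=0$.

We claim that $\delta=1/a$. The points $q_i$ show that $\delta\ge1/a$. Let
$c>1/a$. The function $f_j=e^{-ca_js_j}$ has period $m_j$ and nonnegative
Fourier coefficients. Hence, for every $x$,
\[
\sum_{d\bmod m_j}f_j(d+x)\le\sum_{d\bmod m_j}f_j(d).
\]
Write $t=t'+dq_n$ modulo $q_{n+1}$. The factors $f_j(t/q_j)$ with $j<n$ do
not depend on $d$. Summing first over $d$ and iterating, we obtain
\[
\sum_{|t|<q_{n+1}/2}e^{-c\gamma(t)}\le
\sum_{t\bmod q_{n+1}}\prod_{j\le n}f_j(t/q_j)\le
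\prod_{j\le n}\sum_{|d|<m_j/2}f_j(d).
\]
We have $s_j(\pm1)\to1$, and $s_j(d)\ge4d^2/\pi^2$ for $|d|<m_j/2$. So the
$j$th factor is $1+O(j^{-c'})$ for some $c'>1$, and the product is
bounded. This proves the claim. For $k>1$, the variogram
$\gamma(t_1)+t_2^2+\dots+t_k^2$ has the same $\delta$, and again
$\vartheta=0$.
\end{example}

\begin{remark}
Theorem \ref{t:vol} says all that can be said in terms of $\delta$ alone.
For variograms with $1/8\le\delta\le1/4$ that are not covered by Theorem
\ref{t:rad}, we have no explicit criterion. We also do not know whether
subcriticality of $\log\nu$ is necessary for $\vartheta>0$ for every
variogram. Example \ref{x:lac} with $4<a\le8$ shows that it is not always
sufficient.
\end{remark}

\end{document}
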